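# A short proof of the parametrization of uniserial representations by affine varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of Huisgen-Zimmermann's theorem that the uniserial modules with mast $p$ over a finite dimensional algebra $K\Gamma/I$ are parametrized by an explicitly defined affine variety $V_p$. The field $K$ is arbitrary. It is shown that the congruence used to define $V_p$ is congruence modulo the annihilator of a single vector in a generic triangular representation of $\Gamma$. The theorem then follows by linear algebra. The same representation yields a closed formula for the defining polynomials, as well as brief proofs of the isomorphism test and of the comparison between different masts.

## 1. Introduction

Among the open problems listed in [1] is that of deciding when two uniserial modules are isomorphic. For algebras $\Lambda=K\Gamma/I$ given by quiver and relations, it was solved by Huisgen-Zimmermann in [5]. To each path $p$ she attached an affine variety $V_p$, whose equations are found by rewriting the relations in $I$. The main theorem, [5, Theorem A], provides an explicit surjection from $V_p$ onto the isomorphism types of uniserial modules with mast $p$, and a condition under which it is bijective. Our purpose is to give a simpler proof of this theorem, with the original definition of $V_p$ and in its original generality.

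The proof in [5] starts from the presentation $\Lambda e/U_k$ of the module attached to a point $k$, and must show that this module has the expected basis. Spanning is proved by induction along routes. Independence is proved by means of iterated rewriting operators and an analysis of cancellations in a minimal counterexample. Surjectivity takes a further argument with routes, and the uniqueness of the rewritten expressions is left to the reader.

The work closest to ours is that of Bongartz and Huisgen-Zimmermann [2], continued in [3]. Over an algebraically closed field, they identify $V_p$ with a chart in a Grassmannian [2, Theorem A] and with a variety of triangular matrices [2, Theorem D]. The matrices used below are theirs. However, both identifications take from [5] the fact that the zeros of the rewritten relations are exactly the coordinate strings of uniserial modules, and this fact is the substance of the theorem. A normal form statement for more general sets of paths appears in [6, Proposition 3.12]. For algebras without relations, related charts indexed by trees of paths occur in the theory of noncommutative Hilbert schemes; see [7], where they are credited to Van den Bergh, and [4].

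We reverse the order of the argument. The matrices are written down first, with indeterminate entries and with no regard to $I$. They define a module over the path algebra, since there are no relations to check, and this module comes with the desired basis. A few lines identify the annihilator of its first basis vector (Lemma 3). This one computation gives the normal form, the meaning of the equations of $V_p$, and the presentation $\Lambda e/U_k$. No rewriting operators, induction along routes, or cancellation arguments remain. Proving uniqueness of normal forms by acting on them is a classical device, which goes back to van der Waerden [8].

Theorem A is stated and proved in Section 3, without use of any result from the papers cited. In Sections 4–6 we deduce Theorems B, D and G of [5] from the same lemmas.

## 2. Preliminaries

Let $K$ be any field, $\Gamma$ a finite quiver, $I$ an admissible ideal of $K\Gamma$, and $\Lambda=K\Gamma/I$. The product $qp$ of two paths means that $p$ is traversed first. We write $J$ for the ideal of $K\Gamma$ generated by the arrows, and $L$ for the least integer with $J^L\subseteq I$. Left $\Lambda$-modules are regarded as $K\Gamma$-modules annihilated by $I$. The simple ones are one-dimensional, so length equals dimension.

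Let $I^{(L)}$ be the space of those elements of $I$ which involve only paths of length at most $L$. It contains all paths of length $L$, and each longer path is a left multiple of one of these. Hence $I^{(L)}$ generates $I$ as a left ideal.

**Definition 1.** Let $U$ be a uniserial $\Lambda$-module of length $l+1$. A *mast* of $U$ is a path $p$ of length $l$ such that $pU\neq0$. A *top element* of $U$ is an element of $U\setminus JU$ which is fixed by some vertex.

Top elements exist, because some vertex acts nontrivially on $U/JU$.

We fix a path $p=\alpha_l\cdots\alpha_1$ with arrows $\alpha_i:e(i-1)\to e(i)$. Set $e=p_0=e(0)$ and $p_i=\alpha_i\cdots\alpha_1$. (Our numbering of the vertices starts at $0$, that of [5] at $1$.) For an arrow $\alpha$ starting in $e(i)$, put
$$E(\alpha,i)=\{\,j \mid i<j\le l \text{ and } \alpha \text{ ends in } e(j)\,\}.$$

**Definitions 2** ([5]).

1. A *detour* on $p$ is a pair $(\alpha,p_i)$ such that the arrow $\alpha$ starts in $e(i)$, the path $\alpha p_i$ is none of the $p_j$, and $E(\alpha,i)\ne\varnothing$.
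2. A *route* on $p$ is a path starting in $e$ whose sequence of vertices is a subsequence of $(e(0),\dots,e(l))$. All other paths, including the vertices different from $e$, are *non-routes*.

## 3. The variety of uniserials with a given mast

Take a variable $X_j(\alpha,i)$ for each detour $(\alpha,p_i)$ and each $j\in E(\alpha,i)$. Let $N$ be the number of these variables.

Let $R$ be a commutative $K$-algebra and $k=(k_j(\alpha,i))\in R^N$. For Theorem A, only two cases are needed: $R=K$, and $R=K[X]$ with $k=X$. Denote by $W_k$ the left ideal of $R\Gamma=R\otimes_K K\Gamma$ generated by the non-routes and by the elements
$$\delta_k(\alpha,i)=\alpha p_i-\sum_{j\in E(\alpha,i)}k_j(\alpha,i)\,p_j ,\qquad (\alpha,p_i)\text{ a detour}.$$
Thus $W_X$ is the left ideal called $\mathcal L(p)$ in [5].

Let $M_k$ be the free $R$-module with basis $b_0,\dots,b_l$. We make it a representation of $\Gamma$ by placing $b_i$ at the vertex $e(i)$ and setting, for each arrow $\alpha$ which starts in $e(i)$,
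$$\alpha b_i=\begin{cases} b_{i+1} & \text{if } i<l \text{ and } \alpha=\alpha_{i+1},\\[2pt] \sum_{j\in E(\alpha,i)}k_j(\alpha,i)\,b_j & \text{otherwise.}\end{cases}$$
In the second case, either $(\alpha,p_i)$ is a detour or the sum is empty. So $M_k$ is an $R\Gamma$-module, in which
$$p_ib_0=b_i\qquad\text{and}\qquad \alpha b_i\in\sum_{j\in E(\alpha,i)}Rb_j \tag{1}$$
whenever $\alpha$ starts in $e(i)$. All other arrows annihilate $b_i$.

**Lemma 3.** *The annihilator of $b_0$ in $R\Gamma$ is $W_k$. Each $z\in R\Gamma$ is congruent modulo $W_k$ to exactly one combination $\sum_i c_ip_i$ with $c_i\in R$, namely the one for which $zb_0=\sum_i c_ib_i$.*

*Proof.* The elements $\delta_k(\alpha,i)$ annihilate $b_0$ by construction. Suppose that $q$ is a path with $qb_0\ne0$. Applying (1) to one arrow of $q$ at a time, we find indices $0<i_1<\dots<i_m$ such that $q$ has the vertex sequence $(e(0),e(i_1),\dots,e(i_m))$. So $q$ is a route. This shows $W_kb_0=0$.

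The $R$-module $B=W_k+\sum_iRp_i$ contains all vertices. It is also closed under left multiplication by arrows. Indeed, let $\alpha$ start in $e(i)$. If $\alpha p_i=p_{i+1}$, or if $(\alpha,p_i)$ is a detour, then plainly $\alpha p_i\in B$. Otherwise $E(\alpha,i)$ is empty. Then $\alpha p_i$ is a non-route, since a route of length $i+1$ must end in some $e(j)$ with $j>i$. Hence $B$ contains all paths, and $B=R\Gamma$.

Now write $z=w+\sum_i c_ip_i$ with $w\in W_k$. Then $zb_0=\sum_i c_ib_i$. So the $c_i$ are determined by $z$, and $zb_0=0$ holds precisely when $z\in W_k$. ∎

In particular, each $z\in K\Gamma$ is congruent modulo $W_X$ to a unique element $\sum_i\tau_i(z)p_i$ with $\tau_i(z)\in K[X]$. The substitutions of [5] preserve congruence classes, so these are the polynomials computed there.

**Definition 4** ([5]). The variety $V_p\subseteq\mathbb A^N(K)$ is the common zero set of the polynomials $\tau_i(t)$, where $0\le i\le l$ and $t$ runs through a $K$-generating set of $I^{(L)}$.

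By Lemma 3, the $\tau_i(z)$ are the coordinates of $zb_0$ in $M_X$. Their values at $k\in K^N$ are therefore the coordinates of $zb_0$ in $M_k$. Thus $k\in V_p$ means that $I^{(L)}b_0=0$ in $M_k$. Since $I^{(L)}$ generates $I$ as a left ideal, this is equivalent to $Ib_0=0$. Since $I$ is two-sided and $b_0$ generates $M_k$, we conclude that
$$V_p=\{\,k\in K^N\mid IM_k=0\,\}. \tag{2}$$

**Lemma 5.**

(a) *For $k\in V_p$, the $\Lambda$-module $M_k$ is uniserial with mast $p$ and top element $b_0$.*

(b) *Let $U$ be a uniserial $\Lambda$-module with mast $p$, and $x$ a top element of $U$. There is exactly one $k\in K^N$ such that all $\delta_k(\alpha,i)$ annihilate $x$. This point $k$ lies in $V_p$, and $b_i\mapsto p_ix$ defines an isomorphism $M_k\to U$ taking $b_0$ to $x$.*

*Proof.* (a) By (1), the submodule $J^iM_k$ has basis $b_i,\dots,b_l$. So all radical layers of $M_k$ are simple, that is, $M_k$ is uniserial. Moreover, $pb_0=b_l\neq0$.

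(b) The chain $U\supseteq JU\supseteq\cdots$ decreases strictly until it reaches zero. As $J^lU\ne0$ and $\dim U=l+1$, its layers have dimension one and $J^{l+1}U=0$. From $U=Kx+JU$ we obtain $pU=Kpx$. Hence $px\neq0$, and in particular $x=ex$. It follows that $p_ix\in J^iU\setminus J^{i+1}U$ for each $i$, so that $p_ix,\dots,p_lx$ is a basis of $J^iU$.

If $\alpha$ starts in $e(i)$, then $\alpha p_ix$ lies in $J^{i+1}U$ and is fixed by the endpoint of $\alpha$. It is therefore a unique linear combination of the $p_jx$ with $j\in E(\alpha,i)$. This gives existence and uniqueness of $k$. It also shows that vertices and arrows act on the basis $(p_ix)$ as they do on the basis $(b_i)$ of $M_k$. So $M_k\cong U$ as claimed, and $k\in V_p$ by (2). ∎

For $k\in K^N$, consider the following submodules of $\Lambda e$:
$$D_k=\sum_{(\alpha,p_i)\text{ a detour}}\Lambda\,\delta_k(\alpha,i),\qquad U_k=D_k+\sum_{q\text{ a non-route}}\Lambda qe .$$

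**Theorem A** ([5, Theorem A]).

(I) *The assignment $k\mapsto\Lambda e/U_k$ defines a surjection $\Phi_p$ from $V_p$ onto the set of isomorphism types of uniserial left $\Lambda$-modules with mast $p$. For $k\in V_p$, the module $\Lambda e/U_k$ is the only factor module of $\Lambda e/D_k$ which is uniserial with mast $p$.*

(II) *A uniserial left $\Lambda$-module with mast $p$ exists if and only if $V_p\neq\varnothing$.*

(III) *Suppose that $p$ has no factorization $p'c$ in which $c$ is an oriented cycle and both $p'$ and $c$ have positive length. Then $\Phi_p$ is bijective.*

*Proof.* (I) Let $k\in V_p$. By Lemma 3, the kernel of the epimorphism $\Lambda e\to M_k$, $\lambda\mapsto\lambda b_0$, is the image of $W_ke$ in $\Lambda e$, which is $U_k$. Hence $\Lambda e/U_k\cong M_k$. By Lemma 5, these modules are uniserial with mast $p$, and every uniserial module with mast $p$ is isomorphic to one of them.

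Suppose that $C\supseteq D_k$ and that $\Lambda e/C$ is uniserial with mast $p$. The top element $x=e+C$ is annihilated by all $\delta_k(\alpha,i)$. Lemma 5(b) provides an isomorphism $M_k\to\Lambda e/C$ taking $b_0$ to $x$. Comparing annihilators in $\Lambda e$, we get $C=U_k$.

(II) This is immediate from (I).

(III) For $l=0$ we have $N=0$, so assume $l\geq1$. The hypothesis says that $e(i)\ne e$ for $0<i<l$. Let $k,k'\in V_p$, and let $y$ be the image of $b_0$ under an isomorphism $M_k\to M_{k'}$. Since $y=ey$ is a top element, $y=ab_0+a'b_l$ with scalars $a\neq0$ and $a'$. The elements $\delta_k(\alpha,i)$ annihilate $y$. They also annihilate $b_l$, because they lie in $J$. Hence they annihilate $b_0\in M_{k'}$, as do the $\delta_{k'}(\alpha,i)$. The uniqueness in Lemma 5(b) gives $k=k'$. ∎

**Remarks.** 1. Write $[\beta]_{ji}$ for the coefficient of $b_j$ in $\beta b_i\in M_X$. It is $0$, $1$, or a variable. Matrix multiplication gives the polynomials of [5] in closed form: for arrows $\beta_1,\dots,\beta_m$ with $m\geq 1$,
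$$\tau_j(\beta_m\cdots\beta_1)=\sum_{0=i_0<i_1<\dots<i_m=j}\ \prod_{s=1}^m[\beta_s]_{i_si_{s-1}} .$$
In particular, they have degree at most one in each variable.

2. By (2), any generating set of the two-sided ideal $I$ yields equations for $V_p$, provided that the generators are applied to all of the $b_i$. This recovers the matrix description of [2, Theorem D] over an arbitrary field.

**Example 6** (cf. [5, Example 6]). Let $\Gamma$ have the arrows $\alpha:1\to2$, $\ \beta,\gamma:2\to3$ and $\eta,\epsilon:3\to4$. Let $I$ be generated by $\eta\beta-\epsilon\gamma$, $\epsilon\beta$ and $\eta\gamma$, and take $p=\eta\beta\alpha$. In $M_X$ we have $\gamma b_1=X_1b_2$ and $\epsilon b_2=X_2b_3$. All three relations annihilate $b_0$. They send $b_1$ to $(1-X_1X_2)b_3$, $X_2b_3$ and $X_1b_3$, respectively. Hence $V_p=\varnothing$.

## 4. Deciding isomorphism of uniserial modules

Let $Y$ be a second copy of the family $X$, and take a variable $Z_j$ for each index $j>0$ with $e(j)=e$. The system $S_p(X,Y,Z)$ of [5] is formed as follows. For each detour $(\alpha,p_i)$, one reduces $\delta_X(\alpha,i)\bigl(e+\sum_j Z_jp_j\bigr)$ modulo $W_Y$ and equates the resulting coefficients to zero. By Lemma 3, with $R=K[X,Y,Z]$, this is the system
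$$\delta_X(\alpha,i)\Bigl(b_0+\sum_jZ_jb_j\Bigr)=0\quad\text{in } M_Y,\qquad(\alpha,p_i)\text{ a detour}.$$
It is linear in $Z$.

**Theorem B** ([5, Theorem B]). *Two points $k,k'\in V_p$ have the same image under $\Phi_p$ if and only if the linear system $S_p(k,k',Z)$ has a solution over $K$.*

*Proof.* Up to nonzero scalar factors, the top elements of $M_{k'}$ are the vectors $b_0+\sum_j c_jb_j$, where $j$ runs through the indices just specified. So the system is solvable precisely when some top element of $M_{k'}$ is annihilated by all $\delta_k(\alpha,i)$. If there is such an element, then $M_k\cong M_{k'}$ by Lemma 5(b). Conversely, the image of $b_0$ under an isomorphism $M_k\to M_{k'}$ is such an element. ∎

## 5. Change of mast for a given sequence of composition factors

Let $q=\beta_l\cdots\beta_1$ be a second path with vertex sequence $(e(0),\dots,e(l))$, and put $q_0=e$ and $q_i=\beta_i\cdots\beta_1$. The number $N$ is the sum of all $|E(\alpha,i)|$ minus the sum of the $|E(\alpha_{i+1},i)|$ for $0\le i<l$. Both sums depend only on the vertex sequence. So $V_p$ and $V_q$ lie in affine spaces of the same dimension.

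**Theorem C** ([5, Theorem D]). *Suppose that $p$ and $q$ differ in $s$ arrows, and let $\Omega=\Phi_p(V_p)\cap\Phi_q(V_q)$. Then $\Phi_p^{-1}(\Omega)$ is the open subset of $V_p$ on which a certain product of $s$ coordinates is nonzero, and likewise for $q$. There is an isomorphism of varieties $\psi:\Phi_p^{-1}(\Omega)\to\Phi_q^{-1}(\Omega)$ with $\Phi_q\psi=\Phi_p$.*

*Proof.* Let $f_i$ be the product of the variables $X_j(\beta_j,j-1)$ over those $j\le i$ for which $\beta_j\neq\alpha_j$. By (1),
$$q_ib_0\in f_i(k)b_i+\sum_{j>i}Kb_j\qquad\text{in } M_k,$$
and $qM_k=Kf_l(k)b_l$. Hence $\Phi_p^{-1}(\Omega)=\{k\in V_p\mid f_l(k)\ne0\}$.

For $k$ in this set, apply Lemma 5(b) to the module $M_k$, the mast $q$ and the top element $b_0$. Call the resulting point $\psi(k)\in V_q$. Then $\Phi_q\psi(k)=\Phi_p(k)$. The coordinates of $\psi(k)$ are entries of the matrices of the arrows in the basis $(q_ib_0)$. The matrix of this change of basis is triangular, with entries polynomial in $k$. Its diagonal entries $f_i(k)$ are nonzero, since $f_i$ divides $f_l$. So $\psi$ is regular.

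Interchanging $p$ and $q$ gives a regular map in the opposite direction. Both maps preserve the module together with its top element, up to isomorphism. By the uniqueness in Lemma 5(b), they are inverse to each other. ∎

## 6. Arbitrary affine varieties as varieties $V_p$

The construction in this section is that of [5]. We include it because it can be verified at once from (2).

**Theorem D** ([5, Theorem G]). *Every affine variety $V$ over $K$ is isomorphic to $V_p$ for a suitable algebra $K\Gamma/I$ and path $p$, where $\Gamma$ has neither oriented cycles nor double arrows.*

*Proof.* Take equations for $V$ in at least one variable, and let $d\ge2$ bound their degrees. Replace each variable by $d$ copies, replace its $r$-th power by the product of the first $r$ copies, and add equations identifying the copies. We may thus assume that $V\subseteq\mathbb A^m$, with $m\ge2$, is defined by polynomials $g_1,\dots,g_n$ of degree at most one in each variable.

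Let $\Gamma$ have vertices $0,\dots,2m$, arrows $\alpha_i:i-1\to i$ for $1\le i\le 2m$, and arrows $\gamma_i:2i-2\to2i$ for $1\le i\le m$. For $p=\alpha_{2m}\cdots\alpha_1$, there is one variable $X_i$ for each $\gamma_i$, and $\gamma_ib_{2i-2}=X_ib_{2i}$.

Given $A\subseteq\{1,\dots,m\}$, let $p(A)$ arise from $p$ on replacing $\alpha_{2i}\alpha_{2i-1}$ by $\gamma_i$ for all $i\in A$. Let $r_j\in K\Gamma$ arise from $g_j$ on replacing each monomial $\prod_{i\in A}X_i$ by $p(A)$. The ideal $I$ generated by the $r_j$ is admissible, since $\Gamma$ is acyclic and each $p(A)$ has length at least $m\geq2$. In $M_X$ we have $r_jb_0=g_jb_{2m}$ and $r_jb_i=0$ for $i>0$. Hence $V_p=V$ by (2). ∎
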